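# A positive-weight Monte-Carlo algorithm for polarized semi-inclusive deep inelastic scattering with exact lowest-order and all-order next-to-leading logarithmic QED radiative corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an event-generation algorithm for semi-inclusive deep inelastic scattering (SIDIS) of a longitudinally polarized lepton off an arbitrarily polarized nucleon. It reproduces the lowest-order QED radiative corrections exactly, including the lepton mass and the exclusive radiative tail, with no soft-photon cutoff. It also sums the terms $\alpha^n\ln^n(Q^2/m^2)$ and $\alpha^n\ln^{n-1}(Q^2/m^2)$ from photon radiation off the lepton line, for all $n$ and all eighteen structure functions. We prove that the generated cross section differs from the matched next-to-leading logarithmic one by $\mathcal O(\alpha^2)$, with no logarithm of the lepton mass in the error. We also prove that the weights are non-negative and bounded, and give a model-independent bound on the cost of a unit-weight event.

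**METHOD SUMMARY**

*Nature of problem:* Generating unweighted polarized SIDIS events with radiative corrections beyond the lowest order.

*Solution method:* Photons are drawn from a Poisson process at fixed virtuality of the exchanged photon. The hardest one receives the exact radiative tensor. The others rescale the lepton momenta.

*Restrictions:* One-photon exchange is assumed. Radiation off hadrons and pair corrections with an additional lepton trace are omitted. The results are analytic, and no implementation or simulation is reported.

## 1. Introduction and physics motivation

The azimuthal modulations of the SIDIS cross section give access to the three-dimensional momentum structure of the nucleon [1]. Photon radiation off the lepton changes both the virtuality and the direction of the exchanged photon. It therefore mixes these modulations, and a measurement of the Collins or Sivers asymmetry needs a simulation with radiative corrections (RCs).

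The exact lowest-order RCs to polarized SIDIS were calculated in Ref. [2]. Byer et al. built the generator `SIDIS-RC EvGen` on that calculation [3]. It radiates at most one photon and omits the exclusive tail. Its cross section depends weakly on a soft cutoff, which cannot be sent to zero because the non-radiative weight would turn negative. Its radiative events come from an adaptive nine-dimensional partition, whose efficiency is known only empirically.

The exclusive tail has since been evaluated for polarized particles [4]. The leading logarithms of the lepton mass have been summed with electron structure functions [5] and in joint QED and QCD factorization [6]. A recent comparison of these approaches finds cross-section differences of up to about 2%, 7% and 5% at JLab, HERMES and EIC kinematics, and proposes a hybrid of them [7]. These works give integral formulas rather than events. Next-to-leading logarithmic (NLL) terms are known at second order for inclusive scattering [8], and an NLL shower exists for $e^+e^-$ annihilation [9]. To our knowledge, the two-loop kernels needed for NLL accuracy have not been included in SIDIS, and no SIDIS generator has this accuracy.

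We construct an algorithm with the following properties:

- (i) its first order is the exact result of Refs. [2,4], with no cutoff;
- (ii) it is NLL accurate to all orders;
- (iii) all its weights are non-negative;
- (iv) its unweighting efficiency has an explicit lower bound that does not depend on the structure functions.

Several ingredients are borrowed. Poisson photon emission goes back to Ref. [10]. Treating the hardest emission exactly is the idea of POWHEG [11], and other positive matching schemes exist [12]. We also use hadronic variables and the photon density matrix [13], light-front amplitudes [14,15], and mass factorization [17–19]. What is new is an event distribution that has properties (i)–(iv) together, and the two theorems that establish this.

In Sec. 2, we rewrite the lowest-order RCs and state the NLL cross section. Sec. 3 defines the algorithm. In Sec. 4, we prove its accuracy and efficiency and apply the results to the asymmetries. Sec. 5 gives a summary and the remaining limitations.

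## 2. Theoretical framework for radiative SIDIS at fixed exchanged photon

### 2.1. Kinematics and Born cross section

We consider the process

$$l(k_1,\lambda_e)+N(P,\eta)\to l'(k_2)+h(P_h)+X+\text{photons},$$

where $\lambda_e=\pm1$ is the beam helicity and $\eta$ is the target polarization. The lepton and nucleon masses are $m$ and $M$, and $a=\alpha/2\pi$. Three-vectors refer to the target rest frame, and $q_T$, $k_{2T}$ are transverse to the beam.

Throughout, $q$ is the momentum *absorbed by the nucleon*, called the shifted momentum in Refs. [2,3]. We define

$$Q^2=-q^2,\quad S_x=2P\cdot q,\quad S=2P\cdot k_1,\quad \lambda_S=S^2-4m^2M^2,\quad y=\frac{S_x}{S},\quad \gamma=\frac{2MQ}{S_x}.$$

We assume $m\le m_\mu$ and $q^0\ge m$, which holds above the pion threshold.

The building block is a core process in which a lepton $p_1$ becomes $p_2$ and radiates at most one photon $k$. All leptons are on shell, and

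$$\mathbf p_1=z_1\mathbf k_1,\qquad \mathbf k_2=z_2\mathbf p_2,\qquad 0<z_1,z_2\le1. \tag{1}$$

At lowest order, $z_1=z_2=1$. Let $S_1=2P\cdot p_1$, $\lambda=S_1^2-4m^2M^2=z_1^2\lambda_S$, and $u=-Q^2/(2p_1\cdot q)$. Then $0<u\le1$, with $u=1$ in the absence of the photon.

The projections of $p_1$ and $P$ orthogonal to $q$ are timelike. Their lengths $E_l$, $E_N$ and relative rapidity $\vartheta$ are given by

$$E_l^2=m^2+\frac{Q^2}{4u^2},\qquad E_N^2=M^2+\frac{S_x^2}{4Q^2},\qquad 2E_lE_N\cosh\vartheta=S_1-\frac{S_x}{2u}. \tag{2}$$

Evaluating the Gram determinant of $(p_1,P,q)$ in two ways gives

$$b\equiv\frac{q_T^2}{Q^2}=\frac{4E_l^2E_N^2\sinh^2\vartheta}{\lambda}=1-\frac1\lambda\left(\frac{S_1S_x}{u}+\frac{M^2Q^2}{u^2}+\frac{m^2S_x^2}{Q^2}\right). \tag{3}$$

The core process exists exactly when $b\ge0$.

For $p=p_1$ or $P$, let $e_0$ be the unit vector along the projection of $p$. Complete it to an orthonormal basis $e_0,e_1,e_2$ of the space orthogonal to $q$. For a tensor $T$ with components $T_{ij}$ in this basis, define

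$$\langle T\rangle_p=T_{00}+\tfrac12(T_{11}+T_{22}). \tag{4}$$

This is the average of $T(e_0+e,e_0+e)$ over unit vectors $e$ in the $(e_1,e_2)$ plane.

We collect the hadronic variables in $H=(Q^2,S_x,P_{hL},P_{hT}^2)$, with the hadron momentum decomposed relative to $\mathbf q$. Let $\psi_h$ be its azimuth around $\mathbf q$, and $\psi_q$ the azimuth of $\mathbf q$ around the beam. The hadronic tensor is normalized by

$$W_{\mu\nu}\,dP_{hL}\,dP_{hT}^2\frac{d\psi_h}{2\pi}=\frac1{4\pi}\sum_X(2\pi)^4\delta^4(P+q-P_h-P_X)\,\langle N|j_\mu|hX\rangle\langle hX|j_\nu|N\rangle\frac{d^3P_h}{(2\pi)^32P_{h0}}.$$

It is positive semidefinite and affine in $\eta$. We assume no smoothness in $H$, so the exclusive channels are included as delta functions.

Let $L$ be the leptonic tensor, summed over final polarizations. We introduce $\hat L=L/\langle L\rangle_{p_1}$, $\hat W=W(\eta)/\langle W(0)\rangle_P$, and

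$$d\mu=\frac{2\pi\alpha^2}{Q^4}\frac{\langle W(0)\rangle_P}{E_N^2}\,dH,\qquad w=\frac{4E_l^2E_N^2}{\lambda}\,\hat L^{\mu\nu}\hat W_{\mu\nu}, \tag{5}$$

with $w=0$ for $b<0$. The measure $\mu$ involves only $F_{UU,T}+F_{UU,L}$.

We have $d^4q=dQ^2\,dS_x\,d(2p_1\cdot q)\,d\psi_q/(4\sqrt\lambda)$, and the Born tensor has $\langle L_B\rangle_{p_1}=4E_l^2$. The Born cross section is therefore

$$d\sigma_B=\frac{\alpha^2}{\lambda Q^4}L_B^{\mu\nu}W_{\mu\nu}\,dH\,d\psi_q\frac{d\psi_h}{2\pi}=w\,d\mu\,\frac{d\psi_q\,d\psi_h}{(2\pi)^2}. \tag{6}$$

Vacuum polarization depends only on $Q^2$. From now on we include it in $\mu$ as the factor $[1-a(\delta^l_{\rm vac}+\delta^h_{\rm vac})]^{-2}$, in the notation of Ref. [3].

### 2.2. Lowest-order QED radiative effects

Choose a unit vector $e$ in the $(e_1,e_2)$ plane of the lepton basis, with azimuth $\psi_n$, and put $n=(e_0+e)/E_l$. Then $n^2=n\cdot q=0$ and $n\cdot p_1=1$. The vector $q_\perp=q-(q\cdot p_1)n$ lies in the plane orthogonal to $n$ and $p_1$, and has length $Q$. With $r$ in the same plane, we parameterize the photon as

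$$k=x\left[p_1+r+\tfrac12(\mathbf r^2-m^2)\,n\right],\qquad 0<x<1. \tag{7}$$

We write $\omega=(x,\mathbf r)$ and

$$z=1-x,\qquad \mathbf r'=\mathbf r+\mathbf q_\perp,\qquad D_1=\mathbf r^2+m^2,\qquad D_2=\mathbf r'^2+m^2.$$

The mass-shell condition for $p_2=p_1-q-k$ gives

$$2k\cdot p_1=xD_1,\qquad 2k\cdot p_2=\frac{xD_2}{z},\qquad u=\frac{zQ^2}{zQ^2+xD_2}. \tag{8}$$

Thus $p_1$, $H$, $\omega$ and the three azimuths determine the event. Relative to the Born process, the phase space acquires the factor $d\Pi=x\,dx\,d^2r/(16\pi^3z)$.

Work in the gauge $n\cdot\epsilon=0$. In the two lepton propagators, write $p_1-k=p_1'-(xD_1/2z)n$ and $p_2+k=p_2'+(xD_2/2z)n$, with $p_1'$ and $p_2'$ on shell. As a matrix in light-front helicity, the radiative current becomes

$$\mathcal M^\mu=\frac{\sqrt z}{x}\left[\Psi(\mathbf r')J_2^\mu-J_1^\mu\Psi(\mathbf r)\right]+I^\mu, \tag{9}$$

$$J_1^\mu=\frac{\bar U(p_2)\gamma^\mu U(p_1')}{z},\qquad J_2^\mu=\bar U(p_2')\gamma^\mu U(p_1),\qquad I^\mu=\bar U(p_2)\left[\frac{\gamma^\mu\hat n\hat\epsilon^*}{2z}+\frac{\hat\epsilon^*\hat n\gamma^\mu}{2}\right]U(p_1).$$

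Here $U$ is a Dirac spinor, and a hat on a vector means contraction with $\gamma^\mu$. The matrix $\Psi$ is the standard splitting amplitude [14]. Up to constant phases, its nonzero elements for initial helicity $\pm$ are

$$\frac{\sqrt2\,(r_1\mp ir_2)}{\mathbf r^2+m^2},\qquad \frac{\sqrt2\,z\,(r_1\pm ir_2)}{\mathbf r^2+m^2},\qquad \frac{\sqrt2\,xm}{\mathbf r^2+m^2}. \tag{10}$$

The first two conserve the lepton helicity and the third flips it. The exact radiative tensor is $L_R^{\mu\nu}=\sum\mathcal M^{\mu*}\mathcal M^\nu$.

Since $n\cdot J_1=n\cdot J_2=2$ and $n\cdot I=0$, its $nn$ component is elementary. It defines a positive measure:

$$\nu(d\omega)\equiv\pi\alpha\,n_\mu n_\nu L_R^{\mu\nu}\,d\Pi=\frac a\pi\,[K(z)A+xB]\,dx\,d^2r, \tag{11}$$

$$K(z)=\frac{1+z^2}{1-z},\qquad A=\left|\frac{\mathbf r}{D_1}-\frac{\mathbf r'}{D_2}\right|^2,\qquad B=m^2\left(\frac1{D_1}-\frac1{D_2}\right)^2.$$

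Expanding the squares gives $A+B=Q^2/(D_1D_2)$, so that

$$\nu\le\nu_0\equiv\frac{2a}{\pi}\frac{dx}{x}\frac{Q^2\,d^2r}{D_1D_2}. \tag{12}$$

We assign the photon to leg $j=1$ if $D_1\le D_2$, and to leg $j=2$ otherwise. A Feynman parameter gives $\int d^2r/(D_1D_2)=2\pi L_m$, where

$$L_m=\frac1{\sqrt{\lambda_m}}\ln\frac{\sqrt{\lambda_m}+Q^2}{\sqrt{\lambda_m}-Q^2},\qquad \lambda_m=Q^2(Q^2+4m^2).$$

Also, $\int m^2d^2r/D_1^2=\pi$. By the symmetry $\mathbf r\leftrightarrow-\mathbf r'$, each leg therefore has the spectrum

$$a\,[\ell K(z)+fx]\,dx,\qquad \ell=(Q^2+2m^2)L_m-1,\qquad f=1-2m^2L_m. \tag{13}$$

Here $\ell\ge0$ and $0\le f\le1$. For $m\ll Q$, we have $\ell\simeq\ln(Q^2/m^2)-1$.

By Eq. (4), the average of $E_l^2\,n_\mu n_\nu L_R^{\mu\nu}/\langle L_R\rangle_{p_1}$ over $\psi_n$ equals one. Insert this factor into Eq. (6), with $L_B$ replaced by $4\pi\alpha L_R\,d\Pi$. We obtain the exact formula

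$$d\sigma_R=w\,d\mu\;\nu(d\omega)\,\frac{d\psi_q\,d\psi_h\,d\psi_n}{(2\pi)^3}, \tag{14}$$

where $w$ is given by Eq. (5) with $L=L_R$.

The vertex correction has two parts.

• *Dirac form factor.* For $n\cdot q=0$, the form factor $F_1$ is the overlap of normalized light-front wave functions [15]. At one loop, $F_1-1$ is thus the integral of $\Psi^\dagger(\mathbf r')\Psi(\mathbf r)-\Psi^\dagger(\mathbf r)\Psi(\mathbf r)$ with the measure $a\,dx\,d^2r/(2\pi x)$. Symmetrizing in $\mathbf r$ and $\mathbf r'$ gives, with a common infrared regulator,

$$\frac\alpha\pi\,\delta_{vert}=2(F_1-1)=-\int\nu(d\omega). \tag{15}$$

This is the one-loop Adler sum rule [16] for the lepton. As a check, remove the term $2a\ell/x$ from Eq. (13) and integrate over both legs. The result is $(\alpha/\pi)[2-(\tfrac32Q^2+4m^2)L_m]$, which is minus the corresponding part of $(\alpha/\pi)\delta_{vert}$ in Ref. [3].

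• *Anomalous magnetic moment.* The Pauli form factor is $F_2=2am^2L_m$. In the lepton basis, it multiplies the Born current by the matrix of Sachs form factors,

$$\Lambda={\rm diag}(G_E,G_M,G_M),\qquad G_E=1-\tfrac a2(\ell+f),\qquad G_M=1+a(1-f). \tag{16}$$

An *observable* $\Phi$ will be a bounded Lipschitz function of $(\mathbf k_2,\mathbf P_h)$ that vanishes for $k_{2T}<k_{\min}$, where $k_{\min}>0$. A bin with smoothed edges is an example.

At fixed $H$, let $\sigma_B$ and $\sigma_\omega$ be the azimuthal averages of $w\Phi$ for the Born and radiative core processes. Both are functions of $(z_1,z_2,\lambda_e)$, and $\|\cdot\|$ denotes the supremum over these arguments. A superscript $\Lambda$ means that $\hat L$ is replaced by $\Lambda\hat L\Lambda$. Let $\sigma_{AMM}$ be the part of $\sigma_B^\Lambda$ linear in $a$. By Eqs. (14)–(16), the lowest-order correction is

$$\sigma_1=\int\nu(d\omega)\,(\sigma_\omega-\sigma_B)+\sigma_{AMM}. \tag{17}$$

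The integral converges absolutely by Eq. (13) and Lemma 2 below, so the regulator can be dropped. Integrated with $\mu$, Eq. (17) gives the RCs of Refs. [2–4], including the exclusive tail.

### 2.3. Higher-order QED radiative effects

We consider the gauge-invariant class of corrections whose squared amplitude has a single lepton trace. It contains all real and virtual photons attached to the lepton line, together with the exchange interference of identical leptons.

Let the operator $T_j(z)$ replace the argument $z_j$ by $zz_j$, and let $R$ reverse $\lambda_e$. These operators commute and have norm at most one. We use two published results.

• *Mass factorization* [17]. Up to powers of $m$, the cross section is a convolution of a lepton distribution, a fragmentation function and a mass-independent hard part. The first two obey the DGLAP equations and contain no mass logarithm at the scale $m$. In the single-trace class, the coupling does not run.

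• *Two-loop kernels* [18]. The lepton-to-lepton evolution kernel for the two legs is $a\mathcal K^{(0)}+a^2\mathcal K^{(1)}$, where

$$\mathcal K^{(0)}=\sum_{j}\int_0^1dz\,K(z)[T_j(z)-1],\qquad \mathcal K^{(1)}=2c_2+\sum_{j}\int_0^1dz\,K_j(z)[T_j(z)-1], \tag{18}$$

$$K_1=-\left[2\ln z\ln(1-z)+\tfrac32\ln z\right]K-\tfrac{3+7z}{2}\ln z-\tfrac{1+z}{2}\ln^2z-5(1-z),$$

$$K_2=\left[2\ln z\ln(1-z)+\tfrac32\ln z-2\ln^2z\right]K-\tfrac{7+3z}{2}\ln z+\tfrac{1+z}{2}\ln^2z-5(1-z),$$

and $c_2=\tfrac{13}4-\tfrac{\pi^2}2+2\zeta(3)$. These are the $C_F^2$ parts of the spacelike and timelike quark-to-quark kernels. The helicity distribution has the same kernel [19].

Take the squared factorization scale to be $m^2e^{\ell}$, which tends to $Q^2/e$. The evolution operator is then

$$\mathcal U=\exp\left(a\ell\,\mathcal K^{(0)}+a^2\ell\,\mathcal K^{(1)}\right).$$

Intermediate antileptons require two transitions, each of order $a^2\ell$ at most, and lie beyond NLL accuracy. The cross section is therefore $\mathcal U$ applied to $\sigma_B$ plus a first-order term with no mass logarithm. Expanding to first order fixes that term:

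$$\Sigma^{\rm NLL}[\Phi]=\int d\mu\;\,\mathcal U\left[\sigma_B+\sigma_1-a\ell\,\mathcal K^{(0)}\sigma_B\right]_{z_1=z_2=1}. \tag{19}$$

This is our reference cross section. It is exact at first order and contains all single-trace terms $a^n\ell^n$ and $a^n\ell^{n-1}$. Because of its subtractions, it does not define a probability distribution of events.

## 3. MC algorithm for SIDIS with multi-photon radiative effects

From here on, we assume $a\le10^{-2}$ and $a\ell\le1$. Then $0<G_E\le1\le G_M\le1+a$.

### 3.1. Event generation

Choose a region $\Omega$ of Born-allowed values of $H$ with finite $\mu(\Omega)$. For a photon on leg $j$, define

$$g=\exp[aK_j(z)/K(z)]. \tag{20}$$

Appendix B shows that $g\le e^{7a}$. An event is produced in four steps.

1. Draw $H\in\Omega$ with probability proportional to $e^{2c_2a^2\ell}d\mu$.
2. Draw a Poisson process of photons $\omega_i$ with intensity $g\nu$ (see Appendix B). Mark each photon as helicity-flipping with probability $xB/(KA+xB)$.
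3. Select the photon $\omega_*$ with the largest hardness
$$v=x\min(D_1,D_2)/Q^2. \tag{21}$$
Set $z_j=\prod(1-x_i)$, with the product over the *other* photons on leg $j$. Reverse $\lambda_e$ once for each of those photons that is on leg 1 and is marked.
4. Draw $\psi_q,\psi_h,\psi_n$ uniformly. Build the core process with the photon $\omega_*$, and obtain $k_2$ from Eq. (1). Assign the weight $w$ of Eq. (5) with $L=L_R$, replacing $\hat L$ by $\Lambda\hat L\Lambda$ if $v\le m^2/Q^2$.

The measure $\nu$ has infinite mass, so there is no separate non-radiative channel. The hardest photon exists because only finitely many photons exceed any $v>0$ (see Eq. (24) below). The products converge because $\sum x_i$ has a finite mean.

The generated cross section is

$$\Sigma[\Phi]=\int_\Omega d\mu\;e^{2c_2a^2\ell}\;\mathbb E[w\Phi], \tag{22}$$

where $\mathbb E$ averages over steps 2–4.

### 3.2. Bound on the event weights

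**Lemma 1.** *Every event has $0\le w\le18(1+a)^2$.*

*Proof.* Both tensors are positive semidefinite, so $w\ge0$. Since $W(\eta)+W(-\eta)=2W(0)$, the weight is at most twice its value for an unpolarized target.

In its own basis, each of $\hat L$ and $\hat W(0)$ is a convex combination of tensors $\xi^*\xi$ with $|\xi_0|^2+\tfrac12|\xi_\perp|^2=1$. The Cauchy–Schwarz inequality gives $|\xi_0|+|\xi_\perp|\le\sqrt3$. The two bases differ by a boost of rapidity $\vartheta$, so two such vectors obey

$$|\xi\cdot\xi'|\le(|\xi_0|+|\xi_\perp|)(|\xi'_0|+|\xi'_\perp|)\cosh\vartheta\le3\cosh\vartheta.$$

The matrix $\Lambda$ contributes at most a factor $(1+a)^2$. By Eq. (2),

$$w\le18(1+a)^2\,(S_1-S_x/2)^2/\lambda.$$

Finally, $S_1\ge S_x+2mM$ and $S_x\ge2mM$ imply $S_x(S_1-S_x/4)\ge4m^2M^2$. This is the inequality $(S_1-S_x/2)^2\le\lambda$. ∎

## 4. Analytic results for the algorithm

### 4.1. Accuracy of the generated cross section

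On the support of $\Phi$, we have $Q^2/u\ge2p_1\cdot p_2-2m^2\ge p_{2T}^2\ge k_{\min}^2$. Eq. (3) also requires $M^2Q^2/u^2\le S^2$. Hence only the part $\Omega_\Phi$ of the allowed region with

$$M^2k_{\min}^4/S^2\le Q^2\le S$$

contributes. We take $\Omega\supseteq\Omega_\Phi$.

**Theorem 1.** *There is a constant $C$, depending only on $S$, $M$ and $\Phi$, such that*

$$\left|\Sigma[\Phi]-\Sigma^{\rm NLL}[\Phi]\right|\le C\,a^2\,\mu(\Omega_\Phi). \tag{23}$$

*In particular, $C$ does not depend on the lepton mass, the polarizations or the structure functions.*

Taking $a\to0$ at fixed $m$ gives property (i). Taking $a\to0$ at fixed $a\ell$ gives property (ii), since the NLL terms are of relative order $a$ in that limit.

The proof needs two estimates. All constants below have the same independence as $C$.

First, on leg 1 we have $D_2\ge\max(D_1,Q^2/4)$, and leg 2 is symmetric. With $t=D_1/Q^2$, any fixed $0<\epsilon<1$ gives

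$$\int\nu_0\,v^\epsilon z^{-3/4}\le4a\int_0^1\frac{x^{\epsilon-1}dx}{(1-x)^{3/4}}\int_0^\infty\frac{t^{\epsilon-1}dt}{\max(t,1/4)}=C_\epsilon\,a. \tag{24}$$

Second, let $T_\omega$ be $T_j(z)$, multiplied by $R$ for a marked photon on leg 1. Let $\bar T_\omega$ be its average over the mark. The error made by treating one photon as collinear is

$$\Delta_\omega=\sigma_\omega-\bar T_\omega\sigma_B,\qquad \Delta_\omega^\Lambda=\sigma_\omega^\Lambda-\bar T_\omega\sigma_B^\Lambda.$$

**Lemma 2.** *There is a fixed exponent $0<\kappa<1$ such that, for $H\in\Omega_\Phi$,*

$$\nu\,\|\Delta_\omega\|\le C\,\nu_0\,v^\kappa z^{-1/2},\qquad \nu\,\|\Delta^\Lambda_\omega-\Delta_\omega\|\le Ca(1+\ell)\,\nu_0\,v^\kappa z^{-1/2}. \tag{25}$$

This is soft and collinear factorization with an error uniform in $m$. It is proved in Appendix A.

*Proof of Theorem 1.* We fix $H$ and proceed in four steps.

(a) *Separating the hardest photon.* Let $\tilde\sigma_\omega$ equal $\sigma_\omega^\Lambda$ for $v\le m^2/Q^2$ and $\sigma_\omega$ otherwise. By construction,

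$$\mathbb E[w\Phi]=\mathbb E\Big[\Big(\prod_{\omega_i\ne\omega_*}T_{\omega_i}\Big)\tilde\sigma_{\omega_*}\Big],$$

evaluated at $z_1=z_2=1$. Write $\tilde\sigma_\omega=\bar T_\omega\sigma_B^\Lambda+\tilde\Delta_\omega$.

The first term restores the missing factor in the product. Because the operators commute, the Poisson generating functional gives $e^{\mathcal A}\sigma_B^\Lambda$, where $\mathcal A=\int g\nu\,(\bar T_\omega-1)$.

For the second term, we use the Mecke formula [20]: given a point of a Poisson process, the other points form an independent copy of the process. It yields

$$\mathbb E[w\Phi]=e^{\mathcal A}\sigma_B^\Lambda+\int g\,\nu(d\omega)\;\mathcal E_v\,\tilde\Delta_\omega. \tag{26}$$

Here $\mathcal E_v$ is the expectation of $\prod_iT_{\omega_i}$ times the indicator that no photon is harder than $v$.

(b) *The magnetic moment.* The time component of the normalized Born current is $\mathcal O(m/Q)$. By Eq. (16), $\Lambda$ changes that current by at most $Ca(1+\ell)m/Q\le Ca$. Hence

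$$\sigma_B^\Lambda=\sigma_B+\sigma_{AMM}+\mathcal O(a^2).$$

For $v>m^2/Q^2$, the same estimate gives $\|\tilde\Delta_\omega-\Delta_\omega\|\le\|\sigma_B^\Lambda-\sigma_B\|\le Cav^{\kappa/2}$. For $v\le m^2/Q^2$, we use the second bound in Eq. (25) together with $(1+\ell)v^{\kappa/2}\le C$. In both cases,

$$\nu\,\|\tilde\Delta_\omega-\Delta_\omega\|\le Ca\,\nu_0\,v^{\kappa/2}z^{-1/2}.$$

By Eq. (24), replacing $\tilde\Delta_\omega$ by $\Delta_\omega$ in Eq. (26) costs $\mathcal O(a^2)$.

(c) *Removing the ordering.* The norm of $e^{\mathcal A}-\mathcal E_v$ is at most the probability of a photon harder than $v$. By Markov's inequality and Eq. (24), this is at most $Cav^{-\kappa/2}$. Also, $|g-1|\le Ca(1+\ln^2z)\le Caz^{-1/4}$.

By Eqs. (24) and (25), replacing $g\,\mathcal E_v$ by $e^{\mathcal A}$ therefore costs $\mathcal O(a^2)$. We arrive at

$$\mathbb E[w\Phi]=e^{\mathcal A}\Big[\sigma_B+\sigma_{AMM}+\int\nu\,\Delta_\omega\Big]+\mathcal O(a^2). \tag{27}$$

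The last two terms in the bracket are $\mathcal O(a)$.

(d) *Identifying the exponent.* We have $|g-1-aK_j/K|\le Ca^2(K_j/K)^2$, and $K_j^2/K$ is integrable. Eq. (13) then gives, in operator norm,

$$\mathcal A+2c_2a^2\ell=a\ell\,\mathcal K^{(0)}+a^2\ell\,\mathcal K^{(1)}+af\mathcal F+\mathcal O(a^2+a^3\ell),$$

$$\mathcal F=\int_0^1dz\,(1-z)\,[T_1(z)R+T_2(z)-2].$$

The operators $\mathcal F$ and $\mathcal K^{(1)}$ are bounded. The operator $\exp(a\ell\mathcal K^{(0)})$ is an average of products of the $T_j$, so its norm is at most one. All these operators commute and $a\ell\le1$, so

$$e^{2c_2a^2\ell}e^{\mathcal A}=\mathcal U\,(1+af\mathcal F)+\mathcal O(a^2). \tag{28}$$

On the other hand, $\int\nu\,(\bar T_\omega-1)=a\ell\mathcal K^{(0)}+af\mathcal F$ holds exactly. Eq. (17) thus reads

$$\sigma_1-a\ell\,\mathcal K^{(0)}\sigma_B=\sigma_{AMM}+\int\nu\,\Delta_\omega+af\mathcal F\sigma_B. \tag{29}$$

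Eqs. (27)–(29) show that the integrands of Eqs. (22) and (19) differ by $\mathcal O(a^2)$. Integration over $\Omega_\Phi$ completes the proof. ∎

### 4.2. Efficiency of unweighted event generation

We generate the target orientations $\pm\eta$ with equal luminosity, as in an asymmetry measurement. Let $\bar w$ be the average of $w$ over this sign and the three azimuths.

By rotation invariance and parity, the averaged hadronic tensor is ${\rm diag}(\hat W_0,\hat W_T,\hat W_T)$, where

$$\hat W_0=1-\hat W_T=\frac{F_{UU,L}}{F_{UU,T}+F_{UU,L}}.$$

Only the real part of $\hat L$ then contributes, and that part does not depend on the beam polarization. Its average over $\psi_n$ is ${\rm diag}(\hat L_0,\hat L_T,\hat L_T)$. With $\Lambda$ included where it applies, $G_E^2\le\hat L_0+\hat L_T\le G_M^2$. Contracting the two tensors across the boost and using Eq. (3), we obtain, for $b\ge0$,

$$\bar w=(\hat L_0+\hat L_T)\,b+\frac{4E_l^2E_N^2}{\lambda}\left(\hat L_0\hat W_0+2\hat L_T\hat W_T\right). \tag{30}$$

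Unweighting proceeds in two stages. We accept the outcome of steps 1–3 with probability $\bar w/w_0$, where $w_0$ is an upper bound on $\bar w$. We then redraw the azimuths and the sign of $\eta$ until they are accepted with probability $w/[18(1+a)^2]$. The resulting events have unit weight and follow Eq. (22) exactly.

**Theorem 2.** *One may always take $w_0=2(1+a)^2$. If $\gamma\le1$ and $Q^2\ge12m^2$ on $\Omega$, one may take $w_0=(1+a)^2$. At every $H$, the first stage accepts with probability at least*

$$\frac{G_E^2}{w_0}\,(b_0-\beta),\qquad \beta=2ae^{7a}\left[\frac43\ell+2\ln\Big(1+\frac{Q^2}{m^2}\Big)+\frac{13}3\right], \tag{31}$$

*where $b_0\simeq1-y-\gamma^2y^2/4$ is Eq. (3) at $z_1=u=1$. The second stage takes on average at most 18 trials per first-stage proposal.*

*Proof.* (a) *Upper bound.* Put $\rho=4E_l^2E_N^2/\lambda$. Eq. (30) gives $\bar w\le G_M^2(b+2\rho)$. The proof of Lemma 1 shows that $b+\rho=\rho\cosh^2\vartheta\le1$, which gives the first value of $w_0$.

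For the second value, note that $b\ge0$ implies $S_1\ge S_x/u$. By Eqs. (2) and (3),

$$\lambda(b+2\rho-1)=-\frac{S_1S_x}{u}+\frac{S_x^2}{2u^2}+\frac{M^2Q^2}{u^2}+\frac{m^2S_x^2}{Q^2}+8m^2M^2\le\frac{S_x^2}{u^2}\left[-\frac12+\frac{\gamma^2}4+\frac{m^2}{Q^2}(1+2\gamma^2)\right].$$

Under the stated conditions, the bracket is not positive.

(b) *Lower bound.* Let $Z=z_1u$. Eq. (3) gives $1-b\le(1-b_0)/Z^2$, so that

$$\bar w/G_E^2\ge\max(b,0)\ge Z^2-(1-b_0)\ge b_0-2(1-z_1)-2(1-u).$$

Now $1-z_1$ is at most the sum of the $x_i$ on leg 1. By Eq. (13),

$$\mathbb E[1-z_1]\le ae^{7a}\left(\tfrac43\ell+\tfrac13\right).$$

Next, $1-u(\omega_*)$ is at most the sum of $1-u(\omega_i)$ over all photons. Using Eqs. (8) and (12) and a Feynman parameter $s$, we find

$$\mathbb E[1-u]\le e^{7a}\int\nu_0\,(1-u)=2ae^{7a}\int_0^1\!\!\int_0^1\frac{dx\,ds}{xm^2/Q^2+s(1-xs)}.$$

The integrand is at most $(xm^2/Q^2+s)^{-1}+x/(1-xs)$. The first term integrates to at most $\ln(1+Q^2/m^2)+1$, and the second to 1. This proves Eq. (31).

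(c) *Second stage.* A proposal reaches it with probability $\bar w/w_0$, and then needs $18(1+a)^2/\bar w$ trials on average. The product is at most 18. ∎

For electrons with $\gamma\le1$ and $1\le Q^2\le10\ {\rm GeV}^2$, Eq. (31) gives an acceptance of at least $0.97\,(b_0-0.15)$. For $y\le1/2$, a unit-weight event then needs on average fewer than four draws of $H$. The structure functions are evaluated only once per draw, since neither the photons nor the azimuths change $H$.

### 4.3. Collins and Sivers transverse single-spin asymmetries

Let $\Phi$ be a smoothed bin on which the angles $\phi_h$ and $\phi_S$, reconstructed from the *detected* momenta, are regular. The generated asymmetries are

$$A_{UT}^{\rm Collins|Sivers}=\frac{\Sigma[2\Phi\sin(\phi_h\pm\phi_S)]}{\Sigma[\Phi]}. \tag{32}$$

Theorem 1 applies to both the numerator and the denominator. The radiative mixing of the modulations is therefore exact at first order and NLL accurate beyond it. Apart from vacuum polarization, the logarithmic second-order term is

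$$a\ell\,\mathcal K^{(0)}\sigma_1-\tfrac12a^2\ell^2\big(\mathcal K^{(0)}\big)^2\sigma_B+a^2\ell\,\mathcal K^{(1)}\sigma_B. \tag{33}$$

Ref. [3] proposes to approximate higher orders by exponentiating its soft and virtual factor $\delta_{VR}$. That factor multiplies the Born cross section at unshifted kinematics. It therefore misses the hard-photon terms in Eq. (33), already at order $a^2\ell^2$.

## 5. Summary and outlook

We have constructed a positive event distribution for polarized SIDIS that is exact at lowest order and NLL accurate to all orders. Theorem 1 bounds its distance from the matched cross section uniformly in the lepton mass. Theorem 2 bounds the cost of unweighting. The only model-dependent sampling of a full distribution is four-dimensional and contains no collinear peaks. The identification of Eq. (19) with the QED logarithms rests on the published results stated in Sec. 2.3.

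The following limitations remain.

- (i) Corrections with an additional lepton trace begin at order $\alpha^2$ and are included only in the vacuum polarization. The structure-function approach can supply their leading logarithms. Two-photon exchange and hadronic radiation are absent, as in Refs. [2–5].
- (ii) Theorem 1 concerns the detected lepton and hadron. It says nothing about observables that resolve several photons, and we have not evaluated its constant.
- (iii) Theorem 2 counts events before detector cuts. The fraction that passes the cuts is small at very low true $Q^2$, so that region is best generated as a separate sample.
- (iv) Positive weights require a positive semidefinite hadronic tensor. The physical tensor has this property. A parameterization with $F_{UU,L}=0$ but $F_{UU}^{\cos\phi_h}\ne0$ does not, and needs a longitudinal term.

The next step is an implementation, which would show how much of the spread found in Ref. [7] is due to NLL terms.

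## Appendix A. Proof of Lemma 2

We use units with $Q=1$. On $\Omega_\Phi$, the vectors $p_1$, $q$, $n$ and all basis vectors of an existing event are bounded in the target frame. Norms of tensors in the different frames are therefore equivalent. In this appendix, $\mathcal O(\cdot)$ may contain a fixed power of $1/z$.

Put $\delta=v^{1/3}$. We show that, for some fixed $p\ge1$,

$$\nu\,\|\Delta_\omega\|\le C\,\nu_0\min(1,\delta z^{-p}). \tag{A1}$$

Since $\min(1,t)\le t^{1/(2p)}$, this gives the first bound in Eq. (25) with $\kappa=1/(6p)$. Lemma 1 shows that $\Delta_\omega$ is bounded, so we may assume that $\delta z^{-p}$ is small.

Let $D_\pm$ be the larger and the smaller of $D_1,D_2$. Then $\tfrac14\le D_+\le2D_-+2$, so $xD_+\le2(v+x)$. Hence the spinors in Eq. (9) are $\mathcal O(1)$. The natural size of the current is

$$\mathcal N=\frac{1}{x\sqrt{D_1D_2}}=\frac1{\sqrt{v\,xD_+}}\ge\frac1{2\sqrt v}.$$

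In particular, $I^\mu=\mathcal O(1)=\mathcal O(\delta\mathcal N)$. Since $v=xD_-$, either $x\le\delta$ or $\sqrt{D_-}\le\delta$. This leaves three cases.

• *Soft photon, $x\le\delta$.* Here $J_1=J_2+\mathcal O(x+x|\mathbf r|)$. Each $\Psi$ differs by $\mathcal O(x/\sqrt{D_-})$ from its value at $x=0$, which is proportional to the unit matrix. These replacements change $\mathcal M$ by

$$\mathcal O\big(\sqrt{D_+/D_-}\big)=\mathcal O(xD_+\mathcal N)=\mathcal O(\delta\mathcal N).$$

What remains is the Born current $J_2$ times a number of size $\mathcal O(\sqrt A/x)=\mathcal O(\mathcal N)$. Eqs. (7) and (8) give $k=\mathcal O(\delta)$ and $u=1+\mathcal O(\delta)$. The limiting event is the Born event.

• *Initial-state collinear photon, $\sqrt{D_1}\le\delta$.* Now $|\mathbf r|,m\le\delta$, and the term with $\Psi(\mathbf r')$ is $\mathcal O(\delta\mathcal N)$. Up to $\mathcal O(m)$, the beam helicity equals the light-front helicity, and $J_1$ conserves it. The two intermediate helicities therefore do not interfere in the sum over final states.

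By Eq. (10), they contribute Born tensors with weights proportional to $(1+z^2)\mathbf r^2/D_1^2$ and $x^2m^2/D_1^2$. Up to $\mathcal O(\delta/D_1)$, these are $(1+z^2)A$ and $x^2B$, which are the weights in $\bar T_\omega$. Also, $k=xp_1+\mathcal O(\delta)$ and $u=z+\mathcal O(\delta)$. The limiting event is the Born event with $z_1\to zz_1$. Its factor $E_l^2/\lambda$ agrees with that of the radiative event up to $\mathcal O(\delta)$.

• *Final-state collinear photon, $\sqrt{D_2}\le\delta$.* The term with $\Psi(\mathbf r)$ is $\mathcal O(\delta\mathcal N)$, and $J_2$ conserves helicity up to $\mathcal O(m)$. The sum over final states gives a multiple of the Born tensor. Also, $k=x(p_1-q)+\mathcal O(\delta)$ and $u=1+\mathcal O(\delta)$. The limiting event is the Born event with $z_2\to zz_2$.

In every case,

$$L_R=c\,\hat L_*+\mathcal O(\delta\mathcal N^2),\qquad 0\le c=\mathcal O(\mathcal N^2),$$

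where $\hat L_*$ is the normalized tensor of the limiting event, averaged over the mark in the second case. Applying Eq. (4) gives $\langle L_R\rangle_{p_1}=c+\mathcal O(\delta\mathcal N^2)$, and hence

$$\langle L_R\rangle_{p_1}\,\|\hat L_R-\hat L_*\|=\mathcal O(\delta\mathcal N^2).$$

The Cauchy–Schwarz step of Lemma 1 gives $n_\mu n_\nu L_R^{\mu\nu}\le3\langle L_R\rangle_{p_1}/E_l^2$. Eq. (11) then yields

$$\nu\,\|\hat L_R-\hat L_*\|\le\mathcal O(\delta)\,\nu_0. \tag{A2}$$

It remains to compare the other factors at the same $H$, $\psi_q$ and $\psi_h$. By Eq. (3), the values of $q_T^2$ in the radiative and limiting events differ by $\mathcal O(\delta)$. If $\Phi$ is nonzero on either event, the expressions for $k$ above show that both have $q_T\ge k_{\min}/2$. Both events then exist, and their detected momenta and hadronic bases differ by $\mathcal O(\delta)$.

In the basis attached to the hadron, the components of $\hat W$ are bounded affine functions of $\eta$. Their coefficients depend only on $H$, which is the same for the two events. Hence $\Phi\hat WE_l^2/\lambda$ changes by $\mathcal O(\delta)$. Together with Eq. (A2), this proves Eq. (A1) in the two collinear cases.

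In the soft case, we have so far compared $\sigma_\omega$ with $\sigma_B$. The same smoothness argument gives $\|T_j(z)\sigma_B-\sigma_B\|\le Cx$, and the marked part of $\nu$ is at most $x^2\nu_0/2$. Thus Eq. (A1) holds in this case too.

Finally, the whole argument applies with $\hat L$ replaced by $\Lambda\hat L\Lambda-\hat L$. Every bound then acquires the factor $C\|\Lambda-1\|\le Ca(1+\ell)$. This gives the second bound in Eq. (25). ∎

## Appendix B. Sampling of the photons

*Bound on $g$.* Put $t=-\ln z$. We have

$$\frac{1+z}{K}=\tanh t,\qquad \frac{3+7z}{2K}\le2,\qquad \frac{7+3z}{2K}\le\frac72,\qquad 0\le2\ln z\ln(1-z)<1.$$

It follows that

$$K_1/K\le\tfrac72t-\tfrac12t^2\tanh t\le7,\qquad K_2/K\le1+2t-\tfrac32t^2<2.$$

The bound 7 is immediate for $t\le2$, and follows from $\tanh t>0.96$ for $t>2$.

*Candidate photons.* The measure $e^{7a}\nu_0$ factorizes in $x$ and $\mathbf r$. Its spectrum in $x$ is $\beta_0\,dx/x$, with $\beta_0=4ae^{7a}Q^2L_m$. For the transverse part, we use

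$$\frac1{D_1D_2}=\int_0^1\frac{ds}{[(\mathbf r+s\mathbf q_\perp)^2+d_s]^2},\qquad d_s=m^2+s(1-s)Q^2.$$

Start from $x_0=1$ and let $\tau=\sqrt{1+4m^2/Q^2}$. For $i=1,2,\dots$, draw four independent uniform numbers $U_1,\dots,U_4$ in $(0,1)$ and set

$$x_i=x_{i-1}U_1^{1/\beta_0},\qquad s=\frac12+\frac\tau2\tanh\left[(2U_2-1)\,{\rm artanh}\frac1\tau\right],$$

$$\mathbf r_i=-s\,\mathbf q_\perp+\sqrt{\frac{d_sU_3}{1-U_3}}\;(\cos2\pi U_4,\ \sin2\pi U_4).$$

*Thinning.* Keep each candidate with probability

$$g\,e^{-7a}\,\frac{(1+z^2)A+x^2B}{2(A+B)}\le1.$$

The retained photons form the Poisson process of step 2.

*Finite precision.* On a computer, the sequence stops when $x_i$ falls below the floating-point resolution $x_{\min}$, and the Born tensor is used if no photon was retained. The discarded photons have a mean total fraction of at most $\beta_0x_{\min}$. The mean number of candidates is $\beta_0\ln(1/x_{\min})$, which is about three for electrons at $Q^2=10\ {\rm GeV}^2$ and $x_{\min}=10^{-16}$. Lemma 1 and Theorem 2 hold for every $x_{\min}$, so lowering it affects neither the sign of the weights nor the acceptance bound.
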